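\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Uniform bounds for singular intersections]{Uniform bounds for singular intersections and character varieties of Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

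\begin{document}

\begin{abstract}
For an arbitrary compact oriented 3-manifold bounded by a torus, we determine which irreducible $\SL_2(\C)$-representations of its Dehn fillings are infinitesimally rigid, outside a finite set of slopes. For a knot in $S^3$, this set has at most $30V+1$ elements, where $V$ is the area of the Newton polygon of the $A$-polynomial. As a consequence, the hypotheses of the rigidity theorem of March\'e and Maurin are replaced by a necessary and sufficient condition.

On the diophantine side, we show that a curve in $\Gm^2$ which is not a coset is tangent to torsion cosets at a number of points bounded by a polynomial in its degree, whatever its height and field of definition. We also bound the slopes of these cosets, with an exponent that is optimal up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Witten's asymptotic conjecture describes the quantum invariants of a closed oriented 3-manifold $N$ by a sum over representations $\rho$ of $\pi_1(N)$. In its simplest form, it requires each irreducible $\rho$ to be {\em rigid}, that is, to satisfy $H^1(N,\mathrm{Ad}_\rho)=0$. When this holds for all irreducible $\rho:\pi_1(N)\to\SL_2(\C)$, the manifold is called {\em globally locally rigid}. This is the case if the character variety $X(N)$, regarded as a scheme, is reduced of dimension 0. That condition is a hypothesis in the work of Charles and March\'e on Witten's conjecture \cite{CM}, and in that of Detcherry, Kalfagianni and Sikora on skein modules \cite{DKS}.

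Throughout, $M$ is a compact connected oriented 3-manifold whose boundary is a torus, $M_\gamma$ is its Dehn filling along the slope $\gamma$, and $r:X(M)\to X(\partial M)$ is the restriction map. March\'e and Maurin \cite[Theorem 1.1]{MM} proved that $X(M_\gamma)$ is reduced of dimension 0 for all but finitely many $\gamma$, provided that $M$ is irreducible, $r$ is proper, $X(M)$ is reduced, and $r$ sends no singular point to a torsion point. Their estimate for the exceptional slopes is exponential in the logarithmic height of the $A$-polynomial and in a power of its degree.

We remove these hypotheses and obtain a linear bound. Some representations can never become rigid after filling, and we first single them out.

\begin{definition}
An irreducible representation $\rho:\pi_1(M)\to\SL_2(\C)$ is persistent if one of the following holds.
\begin{enumerate}
\item The map $H^1(M,\mathrm{Ad}_\rho)\to H^1(\partial M,\mathrm{Ad}_\rho)$ is not injective.
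\item We have $\rho(\pi_1(\partial M))\subset\{\pm1\}$, and there is no $\gamma\in\pi_1(\partial M)$ for which the evaluation $c\mapsto c(\gamma)$ is injective on $H^1(M,\mathrm{Ad}_\rho)$.
\end{enumerate}
\end{definition}

Let $V_M$ be the area of the Newton polygon of the $A$-polynomial of $M$. Let $\nu_M$ be the number of isolated points in the variety of characters of irreducible representations that send $\pi_1(\partial M)$ into $\{\pm1\}$. For the exterior of a knot in $S^3$, we have $\nu_M=0$.

\begin{theorem}\label{main}
Let $M$ be any compact connected oriented 3-manifold whose boundary is a torus.
\begin{enumerate}
\item For all slopes $\gamma$ with at most $30V_M+3\nu_M+1$ exceptions, an irreducible representation of $\pi_1(M_\gamma)$ is rigid if and only if its pull-back to $\pi_1(M)$ is not persistent.
\item All but finitely many fillings $M_\gamma$ are globally locally rigid if and only if the restrictions to $\pi_1(\partial M)$ of the persistent representations fall into finitely many conjugacy classes, each with infinite image.
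\end{enumerate}
\end{theorem}

Taking reducible characters into account, we get the following statement. It contains \cite[Theorem 1.1]{MM}, whose hypotheses make $X(M)$ a reduced curve by \cite[Lemma 2.1]{MM}.

\begin{corollary}\label{reduced}
Suppose that the Zariski tangent space of $X(M)$ has dimension greater than $1$ at only $k<\infty$ points, and that $r$ maps none of them to a torsion point. Then $X(M_\gamma)$ is reduced of dimension 0 for all slopes $\gamma$ with at most $30V_M+k+2$ exceptions.
\end{corollary}

As in \cite{MM}, the problem comes down to one about plane curves. For coprime integers $p,q$, let $H_{p,q}\subset\Gm^2$ be the subtorus $x^py^q=1$. For an irreducible curve $C\subset \Gm^2$, let $C^{\{1,\mathrm{tor}\}}$ be its set of {\em singular intersections}: the smooth points of $C$ at which it meets some $\zeta H_{p,q}$ tangentially, with $\zeta$ a torsion point.

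March\'e and Maurin showed that this set is finite when $C$ is defined over $\Qb$ and is not a torsion coset. Ballini, Capuano and Ottolini \cite{BCO} recently extended this to curves in split semiabelian varieties. Both proofs combine height bounds, such as that of Bombieri, Masser and Zannier \cite{BMZ}, with Northcott's theorem. The resulting count therefore depends on the height of the curve and on its field of definition. We show that neither matters.

Call $C$ {\em self-inversive} if it is stable under $(x,y)\mapsto(1/\bar x,1/\bar y)$.

\begin{theorem}\label{uniform}
Let $C\subset\Gm^2$ be an irreducible complex curve of degree $\delta$ which is not a translate of a subtorus, and let $V\le\delta^2/2$ be the area of its Newton polygon.
\begin{enumerate}
\item We have $\#C^{\{1,\mathrm{tor}\}}\le(2\delta)^{c}$, where $c$ is an effectively computable absolute constant.
\item If some conjugate of $C$ under $\mathrm{Aut}(\C)$ is not self-inversive, then $\#C^{\{1,\mathrm{tor}\}}\le10V$.
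\end{enumerate}
\end{theorem}

The curve $x^k+y^k=2$ has at least $k^2=2V$ singular intersections, so (2) is optimal up to the constant. We do not know whether a bound linear in $V$ holds for the remaining curves, and we have not computed $c$.

Our last result concerns the size of the slopes. Let $C$ be defined by an irreducible $f\in\Qb[x,y]$ with degree $\delta$, partial degrees $\delta_x,\delta_y$ and logarithmic projective height $h(f)$. From a height bound of Habegger \cite{Ha}, March\'e and Maurin \cite[Theorem 1.3]{MM} derived the estimate
\[\max(|p|,|q|)\le\delta^3\exp\left((6\cdot10^5+1)\delta^4\max(\delta_x\delta_y,h(f))\right)\]
for the torsion cosets $\zeta H_{p,q}$ tangent to $C$. We find the correct order of magnitude of the factor in front of $h(f)$.

\begin{theorem}\label{size}
Assume that $C$ is not a translate of a subtorus. Let $n$ be the number of monomials of $f$ and put $\lambda=h(f)+\log n$. If a torsion coset $\zeta H_{p,q}$ is tangent to $C$ at a smooth point, then
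\[\max(|p|,|q|)\le\delta\exp\left((4\delta_x\delta_y+1)\lambda\right).\]
If the coefficients of $f$ lie in a number field of degree $D$, we also have
\[\max(|p|,|q|)\le\max\left(\delta e^{\lambda},\ 16\,\delta^5D\lambda\log^3(3\delta^2D)\right).\]
\end{theorem}

For any $\delta_x,\delta_y\ge2$, the first bound becomes false if $4\delta_x\delta_y+1$ is replaced by a number smaller than $\delta_x\delta_y-1$. The exponent of $e^\lambda$ in the second bound is optimal. See Remark \ref{sharp}.

The proofs adapt several known ideas. The linear bounds come from counting the zeros of a real analytic section with their indices, as Ulmer and Urz\'ua \cite{UU} did for tangencies on elliptic surfaces. Theorem \ref{size} uses Lenstra's gap argument \cite{Le}. Theorem \ref{uniform}(1) uses the Chabauty--Coleman method on $\ell$-adic annuli, in the spirit of Stoll \cite{St} and of Katz, Rabinoff and Zureick-Brown \cite{KRZ}. Here we cancel the logarithmic terms by comparing the curve with its conjugates. The final step of that proof plays the height of a slope against the size of a multiplicative relation, a comparison also made in \cite{BCO}.

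\section{Character varieties and reduction to curves}\label{character}

We work over $\C$, write $H^i_\rho(\cdot)$ for $H^i(\cdot,\mathrm{Ad}_\rho)$, and fix a basis of $\pi_1(\partial M)$. A slope is then a primitive vector $\pm(p,q)$, which we also write $p/q$. The following facts will be used.

\begin{enumerate}
\item The coordinate ring of $X(M)$ is generated by the trace functions $f_g$, $g\in\pi_1(M)$. Irreducible representations form a principal $\mathrm{PGL}_2$-bundle over an open subscheme of $X(M)$, and the tangent space at an irreducible character $\chi_\rho$ is $H^1_\rho(M)$. See \cite{LM}.
\item By Poincar\'e duality, the rank of $H^1_\rho(M)\to H^1_\rho(\partial M)$ equals $\dim H^0_\rho(\partial M)$. This is 3 if $\rho$ is {\em central on the boundary}, meaning $\rho(\pi_1(\partial M))\subset\{\pm1\}$, and 1 otherwise.
\item If $\rho$ is irreducible and not central on the boundary, then $X(M)$ has dimension at least 1 at $\chi_\rho$. This is Thurston's theorem, see \cite[Proposition 3.2.1]{CS}.
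\item A representation that is upper triangular on $\pi_1(\partial M)$ gives a point $(x,y)\in\Gm^2$, formed by the upper left entries of the two generators. The components of the variety of such representations whose image is one-dimensional yield a curve with a primitive square-free equation $A\in\Z[x,y]$, the $A$-polynomial \cite{CCGLS}. Its Newton polygon is centrally symmetric, and the coefficients at its vertices are $\pm1$ by a theorem of Cooper and Long \cite{CL}.
\item The group $\pi_1(M_\gamma)$ is obtained from $\pi_1(M)$ by killing $\gamma$. Hence, if $\rho(\gamma)=1$, then
\[H^1_\rho(M_\gamma)=\{[c]\in H^1_\rho(M)\mid c(\gamma)=0\}.\]
Since $c(\gamma)$ only depends on the class of $c$ in $H^1_\rho(\partial M)$, a persistent representation is rigid in no filling.
\end{enumerate}

Let $E(A)$ be the set of slopes $p/q$ such that some branch of the curve $A=0$ in $\Gm^2$ is tangent to, or contained in, a torsion coset $\zeta H_{p,q}$. Branches at singular points are allowed. We will prove in Proposition \ref{apoly} that
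\begin{equation}\label{EA}
\#E(A)\le30V_M+1.
\end{equation}

\begin{proposition}\label{reduction}
Let $\rho$ be irreducible and not persistent. Suppose that $\rho(\gamma)=1$ and $H^1_\rho(M_\gamma)\neq0$.

{\bf Case 1:} If $\rho$ is not central on the boundary, then $\gamma\in E(A)$.

{\bf Case 2:} If $\rho$ is central on the boundary, then $\chi_\rho$ is one of the points counted by $\nu_M$, and $\gamma$ is one of at most three slopes determined by $\chi_\rho$.
\end{proposition}

\begin{proof}
In the first case $\dim H^1_\rho(M)=1$ by (2), so $X(M)$ is a smooth curve at $\chi_\rho$ by (1) and (3). Choose a holomorphic arc $\rho_\tau$ with $\rho_0=\rho$ whose tangent cocycle $c$ generates $H^1_\rho(M)$. By (5) we have $c(\gamma)=0$, that is, $\rho_\tau(\gamma)=1+O(\tau^2)$.

Complete $\gamma$ to a basis $(\gamma,\gamma')$ of $\pi_1(\partial M)$ and set $T(\tau)=\mathrm{Tr}\,\rho_\tau(\gamma')$. The matrix $\rho(\gamma')$ is not central, so the tangent space to its conjugacy class is the kernel of the differential of the trace. If $T'(0)$ were zero, $c$ would thus agree with a coboundary on $\gamma'$. Both vanish on $\gamma$, so $c$ would be trivial in $H^1_\rho(\partial M)$ and $\rho$ would be persistent. Hence $T'(0)\ne0$.

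Let $w_0$ be an eigenvalue of $\rho(\gamma')$. The equation $T(\tau)=w+w^{-1}$ defines a holomorphic function $\tau(w)$ near $w_0$, with $\tau(w_0)=0$. The matrix $\rho_{\tau(w)}(\gamma')-w$ has rank one, so its kernel depends holomorphically on $w$. On this line, $\rho_{\tau(w)}(\gamma)$ acts by a scalar $\xi(w)=1+O((w-w_0)^2)$. In the coordinates of $\Gm^2$ attached to $(\gamma,\gamma')$, the germ $w\mapsto(\xi(w),w)$ is therefore tangent to the subtorus $\xi=1$, which is $H_{p,q}$. It is a branch of $A=0$ because $X(M)$ is a curve near $\chi_\rho$. Thus $\gamma\in E(A)$.

In the second case, every cocycle vanishing on $\pi_1(\partial M)$ is a coboundary. The orbit of $\rho$ is therefore open among the representations that are central on the boundary, which gives the first claim. By (2), $\dim H^1_\rho(M)=3$. The evaluation $H^1_\rho(M)\to\mathfrak{sl}_2$ at $(p,q)$ depends linearly on $(p,q)$, so its determinant is a binary cubic form. This form is non-zero as $\rho$ is not persistent, and it vanishes at $\gamma$ by (5).
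\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from (5), Proposition \ref{reduction} and \eqref{EA}. A representation of $\Z^2$ with infinite image kills at most one slope, so the condition in the second assertion is sufficient.

Suppose that the condition fails. By (5), it is enough to find infinitely many slopes that are killed by persistent representations. If one restriction has finite image, this image is cyclic and the kernel contains infinitely many primitive vectors. We may therefore assume that there are infinitely many conjugacy classes of restrictions. Persistence is defined by rank conditions, so the eigenvalues $(x,y)$ of persistent representations form a constructible set $Z\subset\Gm^2$.

If $Z$ is infinite, it contains a dense open subset of an irreducible curve. On the smooth projective model of this curve, the degree of $x^py^q$ is unbounded as the slope varies. When $x^py^q$ is not constant, the zeros of $x^py^q-1$ have multiplicity bounded independently of $(p,q)$, because $p\,dx/x+q\,dy/y$ has a bounded number of poles, hence of zeros. So, for infinitely many slopes, $H_{p,q}$ contains a point of $Z$ other than $(\pm1,\pm1)$. A representation over this point is diagonalizable on the boundary and kills $(p,q)$.

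If $Z$ is finite, infinitely many of the classes have the form
\[(p,q)\mapsto\varepsilon(p,q)\begin{pmatrix}1&pu+qw\\0&1\end{pmatrix}\]
with the same character $\varepsilon:\Z^2\to\{\pm1\}$ and with $(u,w)\ne(0,0)$. The points $(u:w)$ that occur form an infinite constructible subset of $\mathbb{P}^1$, hence a cofinite one. All but finitely many primitive vectors of $\ker\varepsilon$ are then killed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduced}]
A non-torsion point of $\Gm^2$ lies on at most one $H_{p,q}$, so each of the $k$ points lies in at most one $X(M_\gamma)$. Discard these slopes, those in $E(A)$, and the slope that vanishes in $H_1(M,\Q)$. Let $\gamma$ be another slope and let $\chi\in X(M_\gamma)$. We have $\dim T_\chi X(M)\le1$ and must show that $T_\chi X(M_\gamma)=0$.

If $\chi=\chi_\rho$ is irreducible, (2) shows that $\rho$ is neither central on the boundary nor persistent, and Proposition \ref{reduction} applies.

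Otherwise $\chi=\mu+\mu^{-1}$ for some $\mu:\pi_1(M_\gamma)\to\C^*$. Choose $\varphi:\pi_1(M)\to\Z$ with $\varphi(\gamma)\ne0$, and consider the arc $\chi_\tau=\mu e^{\tau\varphi}+\mu^{-1}e^{-\tau\varphi}$ in $X(M)$. The functions $f_{g\gamma}-f_g$ vanish on the closed subscheme $X(M_\gamma)$. If $\mu(g)^2\ne1$ for some $g$, the corresponding function has derivative $(\mu(g)-\mu(g)^{-1})\varphi(\gamma)\neq0$ at $\tau=0$. If $\mu^2=1$, the arc is holomorphic in $\tau^2$, and $f_\gamma-2$ has derivative $\varphi(\gamma)^2\ne0$ with respect to $\tau^2$. In both cases $T_\chi X(M_\gamma)$ is a proper subspace of $T_\chi X(M)$.
\end{proof}

\begin{remark}
For a knot in $S^3$, singular points above torsion points still leave a positive proportion of good slopes. Suppose only that the irreducible characters form a generically reduced curve. Persistent representations have $\dim H^1_\rho(M)\ge2$, so there are finitely many up to conjugacy. Let $N$ be a common multiple of the orders of those of their boundary images that are finite, and use the meridian-longitude basis. If $N$ divides $q$, a representation with such an image that kills $p/q$ also kills the meridian, which is absurd. Hence $M_{p/q}$ is globally locally rigid for all but finitely many $p/q$ with $N\mid q$.
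\end{remark}

\section{Plane curves}\label{plane}

From now on, a {\em curve} is an irreducible curve $C\subset\Gm^2$ which is not a translate of a subtorus. We write $f$ for its equation, $\delta$ for its degree, $\Delta$ for its Newton polygon and $V$ for the area of $\Delta$. Let $C^\circ$ be the normalization of $C$ and $\tilde C$ its smooth completion. On $\tilde C$, put
\[\alpha=\frac{dx}x,\qquad\beta=\frac{dy}y,\qquad s=-\frac\beta\alpha=\frac{x\,\partial_xf}{y\,\partial_yf}.\]
The {\em slope} $s$ is not constant. Indeed, a constant value would be rational, as the residues show, and $C$ would be a coset.

Let $I$ and $B$ be the numbers of interior and boundary lattice points of $\Delta$, so that $2V=2I+B-2$. In the toric surface of $\Delta$, the closure of $C$ has arithmetic genus $I$ and meets the boundary $B$ times. As $\alpha$ and $\beta$ have at most simple poles, all outside $C^\circ$, it follows that
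\begin{equation}\label{baker}
d:=\deg s\le2V\le\delta^2,\qquad\sum_{P\in C}(b_P-1)\le I\le V,
\end{equation}
where $b_P$ is the number of branches at $P$.

A {\em tangency} is a point $P\in C^\circ$ such that $s(P)=p/q\in\mathbb{P}^1(\Q)$ and $x^py^q$ is a root of unity at $P$. Let $\cT(C)$ be the set of tangencies and $\cS(C)=s(\cT(C))$. The set $C^{\{1,\mathrm{tor}\}}$ consists of the tangencies above smooth points. Any $\sigma\in\mathrm{Aut}(\C)$ induces a bijection $\cT(C)\to\cT(\sigma C)$ that preserves slopes. If $P$ is a tangency of slope $p/q$ and $aq-bp=1$, the value $t$ of $x^ay^b$ at $P$ satisfies
\begin{equation}\label{param}
(x(P),y(P))=(\zeta_1t^q,\zeta_2t^{-p})
\end{equation}
for some roots of unity $\zeta_1,\zeta_2$.

\begin{proposition}\label{index}
At most $6V$ tangencies lie outside the compact torus $|x|=|y|=1$.
\end{proposition}

\begin{proof}
The forms $\alpha,\beta$ generate a line bundle $\mathcal L\simeq s^*\mathcal O(1)$ of degree $d$ on $\tilde C$, and they have no common zero as sections of $\mathcal L$. For $(a,b)\in\R^2$, put $u=\log|x|-a$ and $w=\log|y|-b$, so that $du=\mathrm{Re}\,\alpha$ and $dw=\mathrm{Re}\,\beta$. Consider the section
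\[\Theta_{a,b}=w\alpha-u\beta=(w+su)\alpha\]
of $\mathcal L$ over $C^\circ$. It does not change when one matrix of $\SL_2(\R)$ is applied to both $(u,w)$ and $(\alpha,\beta)$.

Let $P$ be a zero of $\Theta_{a,b}$ at which $(u,w)\ne(0,0)$. After such a change, $w(P)=0$ and $u(P)\neq0$. Then $\alpha$ generates $\mathcal L$ at $P$, and $s$ vanishes at $P$ to some order $k\ge1$. In a local coordinate $z$, the relation $dw=-\mathrm{Re}(s\alpha)$ gives $w=O(|z|^{k+1})$. Thus $w+su=\kappa z^k+O(|z|^{k+1})$ with $\kappa\ne0$, and $P$ is an isolated zero of positive index.

Tangencies outside the compact torus are zeros of $\Theta_{0,0}$ of this kind. Take $m$ of them and surround them by small disjoint discs. For $(a,b)$ close to $0$, the section $\Theta_{a,b}$ still has positive winding number along the boundary of each disc. We take such an $(a,b)$, generic in three respects.

First, let $Q\in\tilde C\setminus C^\circ$. After a monomial change of coordinates, $y(Q)\in\C^*$ and $\alpha$ has a pole at $Q$. Then $s(Q)=0$, and $w+su$ tends to $\log|y(Q)|-b$. So $\Theta_{a,b}$ extends continuously to $\tilde C$, and it has no zero outside $C^\circ$ if $(a,b)$ avoids finitely many lines.

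Second, by Sard's theorem we may assume that $(a,b)$ is a regular value of $(\log|x|,\log|y|)$ on $C^\circ$. At a point $P$ where $u=w=0$, the function $z=\log(x/x(P))$ is then a local coordinate and $s_0=s(P)$ is finite and not real. We get
\[w+su=-\mathrm{Re}(s_0z)+s_0\,\mathrm{Re}\,z+O(|z|^2)=i\,\mathrm{Im}(s_0)\,\bar z+O(|z|^2),\]
so $P$ is an isolated zero of index $-1$.

Third, the points where $u=w=0$ are zeros of $f^\dagger=\bar f(e^{2a}/x,e^{2b}/y)$, whose Newton polygon is $-\Delta$. As $C$ has finite stabilizer, we may assume that $f^\dagger$ does not vanish identically on $C$. By Bernstein's theorem and the Rogers--Shephard inequality \cite{RS}, its number of zeros on $C^\circ$ is then at most
\begin{equation}\label{mixed}
\mathrm{Area}(\Delta-\Delta)-2V\le4V.
\end{equation}

The indices of the zeros of $\Theta_{a,b}$ add up to $d$, and each of the $m$ discs contains a zero of positive index. Hence $m\le d+4V\le6V$.
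\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}(2)]
After conjugating, we may assume that $C$ is not self-inversive. Then \eqref{mixed} applies with $a=b=0$, so at most $4V$ points of $C^\circ$ lie on the compact torus. By Proposition \ref{index}, $\#\cT(C)\le10V$.
\end{proof}

The zero set of an $A$-polynomial is self-inversive. In that case, we use Kronecker's theorem to move tangencies off the compact torus.

\begin{proposition}\label{apoly}
Let $A\in\Z[x,y]$ have a centrally symmetric Newton polygon of area $V_A$, with coefficients $\pm1$ at the vertices. Then $\#E(A)\le30V_A+1$.
\end{proposition}

\begin{proof}
By Pick's formula the polygon has at most $2V_A+2$ sides, so at most $V_A+1$ slopes $(p,q)$ are parallel to a side. They include the slopes of the components of $A=0$ that are cosets. Let $C_j$ be the other components. The areas $V_j$ of their polygons satisfy $\sum V_j\le V_A$.

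Let $P\in\cT(C_j)$ have a slope $p/q$ not parallel to a side. Substituting \eqref{param} into $A=0$ gives an equation for $t$ whose coefficients are algebraic integers and whose leading coefficient is a root of unity. Hence $t$ is an algebraic integer.

If $t$ is a root of unity, $P$ lies above a torsion point of $C_j$. By a theorem of Beukers and Smyth \cite{BS}, $C_j$ has at most $22V_j$ torsion points. By \eqref{baker}, they carry at most $23V_j$ branches.

If $t$ is not a root of unity, Kronecker's theorem gives $\sigma\in\mathrm{Aut}(\C)$ with $|\sigma t|\ne1$. Then $\sigma P$ is a tangency of slope $p/q$ on the component $\sigma C_j$, outside the compact torus. By Proposition \ref{index}, this accounts for at most $6\sum V_j$ slopes. The total is at most $(V_A+1)+23V_A+6V_A$.
\end{proof}

This proves \eqref{EA} and completes Section \ref{character}. We now turn to heights, for which we refer to \cite{BG}. We need two standard estimates.

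Let $f_1,f_2\in\Qb[x,y]$ be coprime, each with at most $n$ monomials and degree at most $\delta_y$ in $y$. Let $h_0$ be the projective height of all their coefficients taken together. At a common zero, we have
\begin{equation}\label{res}
h(x)\le2\delta_y(h_0+\log n).
\end{equation}
Indeed, $x$ is a root of the resultant in $y$, a determinant of size $N\le2\delta_y$. At a place $v$, let $m_v$ be the largest absolute value of a coefficient of $f_1$ or $f_2$. The resultant has Gauss norm at most $m_v^N$ if $v$ is finite, and Mahler measure at most $(nm_v)^N$ otherwise. Summing over $v$ gives \eqref{res}.

Next, if $t\in\Qb^*$ has degree at most $D$ and is not a root of unity, Voutier's form \cite{Vo} of Dobrowolski's theorem gives
\begin{equation}\label{dob}
h(t)\ge\frac1{2D\log^3(3D)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{size}]
Write the point $P$ as in \eqref{param}. Give the monomial $x^iy^j$ the weight $iq-jp$, and let $W>0$ be the difference between the largest and smallest weights occurring in $f$. We claim that
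\begin{equation}\label{width}
Wh(t)\le4\delta_x\delta_y\lambda.
\end{equation}
There are consecutive weights $e_-<e_+$ with $e_+-e_-\ge W/(n-1)$. Write $f=f_-+f_+$, where $f_-$ collects the monomials of weight at most $e_-$, and let $\theta=f_-(P)=-f_+(P)$.

Suppose that $\theta\ne0$. We estimate $\theta$ by means of $f_-$ when $|t|_v\ge1$, and by means of $f_+$ otherwise. This gives
\[|\theta t^{-e_-}|_v\le n_v|f|_v\min(1,|t|_v)^{e_+-e_-},\]
where $|f|_v$ is the largest absolute value of a coefficient, and $n_v$ is $n$ at infinite places and 1 at finite ones. The product formula yields $(e_+-e_-)h(t)\le\lambda$. Since $n-1\le3\delta_x\delta_y$, we get \eqref{width}.

Suppose that $\theta=0$. The polynomials $f_-$ and $f_+$ are coprime, because their sum is irreducible and proportional to neither. By \eqref{res}, $h(x)\le2\delta_y\lambda$ and likewise $h(y)\le2\delta_x\lambda$. Then \eqref{width} follows from
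\[Wh(t)\le(\delta_x|q|+\delta_y|p|)h(t)=\delta_xh(x)+\delta_yh(y).\]

As $P$ is smooth, $(p:q)=(x\,\partial_xf:y\,\partial_yf)(P)$. Substituting \eqref{param} and dividing by the lowest power of $t$, we obtain
\[\log\max(|p|,|q|)\le\lambda+\log\delta+Wh(t).\]
This proves the first bound, and the second when $t$ is a root of unity.

Otherwise, note that the conjugates of $P$ over the field of definition lie in one fiber of $s$, so $t$ has degree at most $\delta^2D$. By \eqref{dob} and \eqref{width}, $W\le8\delta^4D\lambda\log^3(3\delta^2D)$. The support of $f$ contains three non-collinear points. Cramer's rule, applied to the differences of their weights, gives $\max(|p|,|q|)\le2\delta W$.
\end{proof}

\begin{remark}\label{sharp}
Let $m,k,a\ge2$ be integers. Put $q=a^{mk-1}$, $p=1-mq$, $\theta=a^{1/q}$ and
\[f=(\theta y)^k-x^m(\theta y)^{k-1}+x-a.\]
The sides of the Newton polygon are $(1,0)$, $(m-1,k-1)$, $(-m,1)$ and $(0,-k)$. Only one of them points to the left, it is primitive, and none points straight up. So the polygon is not a non-trivial sum of lattice polygons, and $f$ is irreducible. We have $\delta_x=m$, $\delta_y=k$, $n=4$ and $h(f)=\log a$.

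The point $(a,a^m/\theta)$ lies on $C$ and on $H_{p,q}$. At this point $x\,\partial_xf=ap$ and $y\,\partial_yf=aq$, so the intersection is singular, and
\[\max(|p|,|q|)\ge\exp\left((\delta_x\delta_y-1)h(f)\right).\]
Letting $a\to\infty$ gives the optimality claimed for the first bound. For the second, consider the lines $p(x-1)+q(y-1)=0$ with $p,q>0$.
\end{remark}

\section{Plane curves: the uniform bound}\label{unif}

This section proves Theorem \ref{uniform}(1). We write $X\ll Y$ when $X\le(2\delta)^cY$ for an effectively computable absolute constant $c$. By \eqref{baker}, it suffices to show that $\#\cS(C)\ll1$. If there are many slopes, we will show that quotients of tangencies have small degree, and then that they have small height. This will force most tangencies into a group of rank at most 4.

Consider the rational function $\psi=\alpha/ds$ on $\tilde C$. It is not constant, since $\alpha$ has non-zero residues, and it has degree $\ll1$. Let $\Gamma_C\subset\mathbb{A}^2$ be the closure of the image of $(s,\psi)$, and let $\Phi(s,\psi)$ be its irreducible equation. The formulas
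\begin{equation}\label{ode}
d\log x=\psi\,ds,\qquad d\log y=-s\psi\,ds
\end{equation}
show that $\Gamma_C$ determines $C$ up to translation. For $\kappa\ne0$, let $\kappa\Gamma_C$ be the image of $\Gamma_C$ under $(s,\psi)\mapsto(s,\kappa\psi)$.

\begin{proposition}\label{chabauty}
Let $C$ and $C^*$ be curves of degree $\delta$. Either $\Gamma_{C^*}=\kappa\Gamma_C$ for some $\kappa\in\Q^*$, or $\#(\cS(C)\cap\cS(C^*))\ll1$.
\end{proposition}

\begin{proof}
Choose a prime $\ell$ with $2\delta^6<\ell<4\delta^6$ and identify the fields $\C$ and $\C_\ell$. Let $v$ be the valuation with $v(\ell)=1$, and let $\log_\ell:\C_\ell^*\to\C_\ell$ be a branch of the $\ell$-adic logarithm. The locally analytic function
\[F=s\log_\ell x+\log_\ell y\]
vanishes at all tangencies of finite slope. By \eqref{ode}, $dF/ds=\log_\ell x$ and $d^2F/ds^2=\psi$. We mark with a star the corresponding objects on $C^*$.

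{\bf Step 1: covering $\Q_\ell$.} Let $\Sigma\subset\C_\ell$ consist of 0, the finite critical values of $s$ on the two complete curves, and its finite values at the zeros and poles of their coordinates. Then $\#\Sigma\ll1$. Given $a\in\C_\ell$ and an interval $J\subset\R$, call $\{u\in\Q_\ell\mid v(u-a)\in J\}$ a {\em cell} if $v(a'-a)$ is at distance more than 1 from each point of $J$ for all $a'\in\Sigma\setminus\{a\}$. We claim that $\Q_\ell$ is covered by $\ll1$ points and $\ll1$ cells.

For $u\in\Q_\ell\setminus\Sigma$, choose $a\in\Sigma$ nearest to $u$. If $v(u-a)$ is at distance more than 1 from all the numbers $\mu=v(a'-a)$, $a'\in\Sigma\setminus\{a\}$, then $u$ lies in one of at most $(\#\Sigma)^2$ cells. Otherwise $|v(u-a)-\mu|\le1$ for one such $\mu$. For given $(a,\mu)$, these $u$ fall into at most $\ell^4$ classes for the relation $v(u-u')\ge\mu+3$. If $u_0$ is one of them, then $v(a'-u_0)\le\mu+1$ for all $a'\in\Sigma$. So the class of $u_0$ is covered by $u_0$ and the cell with center $u_0$ and $J=[\mu+3,\infty)$. This proves the claim.

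It remains to bound any finite set of common slopes in one cell. We may thus assume that $J=[j_1,j_2]$ with $j_1,j_2\in\Q$.

{\bf Step 2: parametrizing the curves.} Let $\cA$ be the closed annulus $j_1-1\le v(s-a)\le j_2+1$. It avoids $\Sigma$, so both curves are finite \'etale over $\cA$, of degree at most $\delta^2<\ell$. Their Galois closures have degree prime to $\ell$. By \cite[Theorem 6.3.5]{Be}, a connected Galois covering of $\cA$ of degree prime to $\ell$ is obtained by extracting a root of $s-a$. The same therefore holds for each connected component of our two coverings.

Choose one component for each curve, of degrees $e_1$ and $e_2$. Put $e=e_1e_2$ and let $\cB$ be the annulus $z^e=s-a$ over $\cA$. Choose maps over $\cA$ from $\cB$ to the two components. There are at most $\delta^4$ choices in all. For each common slope in the cell, one of these choices gives a point of $\cB$ above that slope which maps to a tangency on both curves. So it suffices to bound the number of common zeros of $F$ and $F^*$ on $\cB$ with $e\,v(z)\in J$.

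For a non-zero Laurent series $G=\sum g_nz^n$ converging on $\cB$, call $n$ {\em dominant at} $\varrho\in v(\cB)$ if it minimizes $v(g_n)+n\varrho$. By the theory of Newton polygons, the number of zeros with $\varrho_1\le v(z)\le\varrho_2$ is the largest dominant index at $\varrho_1$ minus the smallest one at $\varrho_2$. Changing the constant term so that 0 becomes dominant too, we get:
\begin{itemize}
\item[$(*)$] If $G$ takes no value more than $Z$ times on $\cB$, counting multiplicities, then all its dominant indices lie in $[-Z,Z]$.
\end{itemize}

{\bf Step 3: removing the logarithm.} The functions $x$ and $y$ have no zeros or poles on $\cB$. Hence they are constant multiples of $z^{b_1}(1+\varepsilon_1)$ and $z^{b_2}(1+\varepsilon_2)$, where the Laurent series $\varepsilon_i$ have supremum norm less than 1. They take each value at most $\delta^3$ times, so $|b_i|\le\delta^3$ by $(*)$.

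At any point of $\cB$, the vector $(z\alpha/dz,z\beta/dz)$ is proportional to $(1,-s)$ and congruent to $b=(b_1,b_2)$ modulo the maximal ideal. The same holds for $C^*$, so $\ell$ divides $\det(b,b^*)$. This integer has absolute value at most $2\delta^6$, hence it vanishes. Choose integers $(k,k^*)\ne(0,0)$ with $kb=k^*b^*$. In
\[G=kF-k^*F^*\]
the terms in $\log_\ell z$ cancel. Thus $G=\sum g_nz^n$ is a Laurent series converging on $\cB$. Set
\[G_2=e^2(s-a)^2\frac{d^2G}{ds^2}=\sum n(n-e)g_nz^n=e^2z^{2e}(k\psi-k^*\psi^*).\]
If $G_2=0$, then $kk^*\ne0$ and $\Gamma_{C^*}=(k/k^*)\Gamma_C$. Assume that $G_2\neq0$.

{\bf Step 4: counting zeros.} By elimination, $G_2$ satisfies an irreducible equation $\Psi(z,G_2)=0$ of degree $\ll1$. For every constant $c$, the function $G_2-c$ divides $\Psi(z,c)$. So $G_2$ is constant or takes each value $\ll1$ times. By $(*)$, its dominant indices lie in $[-Z,Z]$ for some $Z$ with $e\le Z\ll1$.

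Let $n$ be dominant for $G$ at $\varrho$, where $e\varrho\in J$, and suppose that $|n|>Z$. Put $\varrho'=\varrho-\mathrm{sgn}(n)/e\in v(\cB)$, and let $n'$ be dominant for $G_2$ at $\varrho'$. Then
\begin{align*}
v(g_n)+n\varrho&\le v(g_{n'})+n'\varrho,\\
v(g_{n'})+n'\varrho'&\le v(n(n-e))+v(g_n)+n\varrho'.
\end{align*}
Adding these gives $(|n|-Z)/e\le v(n(n-e))\le2\log(2|n|)$, whence $|n|\ll1$. So $G$ has $\ll1$ zeros with $e\,v(z)\in J$. They include the common zeros of $F$ and $F^*$ in that range.
\end{proof}

For $P,Q\in C^\circ$, we write $P/Q$ for the quotient of their images in $\Gm^2$.

\begin{corollary}\label{degree}
Either $\#\cS(C)\ll1$, or $C$ is defined over $\Qb$ and $P/Q$ has degree at most $2\delta^4$ over $\Q$ for all $P,Q\in\cT(C)$.
\end{corollary}

\begin{proof}
Assume that $\#\cS(C)$ is at least 2 and exceeds the bound of Proposition \ref{chabauty}. For $\sigma\in\mathrm{Aut}(\C)$ we have $\cS(\sigma C)=\cS(C)$, so $\sigma\Gamma_C=\kappa_\sigma\Gamma_C$ with $\kappa_\sigma\in\Q^*$. Having countably many conjugates, $\Gamma_C$ is defined over $\Qb$. Some power $\sigma^N$ therefore fixes it. Multiplication by $\kappa_\sigma^N$ then preserves a general fiber of $s$ on $\Gamma_C$, which is a non-empty finite subset of $\C^*$. Hence $\kappa_\sigma=\pm1$, and the stabilizer of $\Gamma_C$ in $\mathrm{Aut}(\C)$ has index at most 2.

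If $\sigma$ lies in this stabilizer, $\sigma C$ is a translate of $C$. So $\sigma(P/Q)=P'/Q'$, where $P',Q'\in C^\circ$ have the same slopes as $P,Q$. It follows that $P/Q$ has at most $2d^2\le2\delta^4$ conjugates. In the same way, $Q^{-1}C$ has finitely many conjugates and is defined over $\Qb$.

Finally, choose $P$ of slope $p/q\ne s(Q)$. Up to a root of unity, the value of $x^py^q$ at $P/Q$ is a non-zero power of the parameter $t$ of $Q$ in \eqref{param}. Thus $Q$ is algebraic, and so is $C$.
\end{proof}

From now on $C$ is defined over $\Qb$, and we put $h(x,y)=h(x)+h(y)$. The next two lemmas let us pass between heights of points and heights of curves.

\begin{lemma}\label{interp}
Let $G\in\Qb[X,Y]$ be irreducible with partial degrees $d_1,d_2\ge1$. Suppose that it vanishes at more than $8d_1d_2$ algebraic points with $h(X)\le h_1$ and $h(Y)\le h_2$. Then
\[h(G)\le4d_1h_1+4d_2h_2+O(d_1d_2),\]
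with an effective absolute implied constant.
\end{lemma}

\begin{proof}
Take $m=8d_1d_2+1$ of the points. Let $E$ be the space of polynomials of partial degrees at most $4d_1,4d_2$ that vanish at them. With $N=(4d_1+1)(4d_2+1)$, we have
\[\dim E\ge N-m\ge m,\qquad h(E)\le m(4d_1h_1+4d_2h_2+\log N).\]
By the absolute Siegel lemma of Roy and Thunder \cite{RT}, $E$ has a non-zero element of height at most $h(E)/\dim E+\dim E$. B\'ezout's theorem in $\mathbb{P}^1\times\mathbb{P}^1$ shows that $G$ divides it. We conclude by Gelfond's inequality for the height of a factor.
\end{proof}

\begin{lemma}\label{integrate}
For $P,Q\in C^\circ(\Qb)$ with finite slopes,
\[h(P/Q)\ll1+h(\Phi)+h(s(P))+h(s(Q)).\]
\end{lemma}

\begin{proof}
Normalize $\Phi$ so that one coefficient is 1. Choose an integer $s_0$ with $|s_0|\ll1$ which is neither a critical value of $s$ nor a value of $s$ outside $C^\circ$, and such that $\Phi(s_0,\cdot)$ has simple roots. Let $R\in C^\circ$ lie above $s_0$. Then $h(\psi(R))\ll1+h(\Phi)$.

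Expand $\psi$ in powers of $s-s_0$ at $R$, up to order $\delta^2$. By implicit differentiation, each coefficient is a rational expression over $\Q$, of degree and logarithmic height $\ll1$, in $s_0$, $\psi(R)$ and the coefficients of $\Phi$. By \eqref{ode}, the same holds for $x/x(R)$ and $y/y(R)$. All these coefficients thus have height $\ll1+h(\Phi)$.

By B\'ezout's theorem, the equation $f_R$ of $R^{-1}C$ is, up to a scalar, the only polynomial of degree at most $\delta$ that vanishes to order greater than $\delta^2$ along this branch. Cramer's rule gives $h(f_R)\ll1+h(\Phi)$.

The point $P/R$ is a common zero of $f_R$ and $x\,\partial_xf_R-s(P)\,y\,\partial_yf_R$. These are coprime because $s$ is not constant. By \eqref{res}, $h(P/R)\ll1+h(\Phi)+h(s(P))$. The same applies to $Q$, and the lemma follows.
\end{proof}

For tangencies, the term $h(\Phi)$ can be dropped as soon as there are enough of them.

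\begin{proposition}\label{height}
There is an integer $m_0$ with $2\le m_0\ll1$ and the following property. If $m\ge m_0$ and $P_1,\ldots,P_m$ are tangencies with distinct finite slopes $s_i=p_i/q_i$, then
\[L:=\max_{i,j}h(P_i/P_j)\ll\eta:=1+\max_ih(s_i).\]
\end{proposition}

\begin{proof}
Let $N$ be a positive integer, to be chosen at the end. The implied constants will not depend on it. We first find a monomial of degree $\ll N$ whose height is $\ll L/N$ at many of the quotients $P_i/P_j$.

For $Q=(x,y)\in\Gm^2(\Qb)$, the function $k\mapsto h(x^{k_1}y^{k_2})$ on $\Z^2$ extends to a seminorm $\|k\|_Q$ on $\R^2$. It satisfies $\|k\|_Q\le|k|h(Q)$, it is subadditive in $Q$, and it is unchanged when $Q$ is inverted. Let $\omega_i$ be a unit vector proportional to $(p_i,q_i)$. By \eqref{param}, $\|k\|_{P_i}=R_i|\det(\omega_i,k)|$ for some $R_i\ge0$. In particular $\|\omega_j\|_{P_j}=0$, so
\begin{equation}\label{angle}
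R_i|\det(\omega_i,\omega_j)|=\|\omega_j\|_{P_i/P_j}\le L.
\end{equation}

Put $\theta=\max_{i,j}|\det(\omega_i,\omega_j)|>0$. The sine of the angle is a distance on the set of lines, so for each $i$ there is a $j$ with $|\det(\omega_i,\omega_j)|\ge\theta/2$. Hence $R_i\le2L/\theta$. All the lines $\R\omega_i$ lie in a sector of angle $\pi\theta$. There is thus a set $\mathcal I$ of at least $m/N^2$ indices whose lines lie in a sector of angle $\pi\theta/N^2$. Fix $j\in\mathcal I$. By \eqref{angle},
\[\|\omega_j\|_{P_i/P_j}\le2\pi L/N^2\qquad(i\in\mathcal I).\]
Minkowski's theorem gives a non-zero $k\in\Z^2$ of the form $a\omega_j+b\omega_j^\perp$, with $|a|\le N$ and $|b|\le1/N$. Let $z$ be the multiple of $x^{k_1}y^{k_2}$ which equals 1 at $P_j$. It is a non-constant function of degree at most $2N\delta$ on $\tilde C$, and
\[h(z(P_i))=\|k\|_{P_i/P_j}\le8L/N\qquad(i\in\mathcal I).\]

Let $G(s,z)=0$ be the irreducible relation between $s$ and $z$. Its degree is at most $2N\delta$ in $s$ and at most $\delta^2$ in $z$. If $\#\mathcal I>16N\delta^3$, Lemma \ref{interp} gives
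\[h(G)\ll L/N+N\eta.\]
By \eqref{ode} we have $d\log z=(k_1-k_2s)\psi\,ds$, that is,
\[\psi=-\frac{\partial_sG}{(k_1-k_2s)\,z\,\partial_zG}.\]
By B\'ezout's theorem, the denominator vanishes at $P_i$ for at most $4N\delta^3+1$ indices. For the other $i\in\mathcal I$, the bounds on the height and partial degrees of $G$ give $h(\psi(P_i))\ll L/N+N\eta$. If there are more than $8(\deg\Phi)^2$ such indices, Lemma \ref{interp} applies to $\Phi$ and gives $h(\Phi)\ll L/N+N\eta$.

Lemma \ref{integrate} now yields $L\le(2\delta)^c(L/N+N\eta)$ for an absolute integer $c$. With $N=2(2\delta)^c$, we get $L\ll\eta$. For this $N$, the conditions on $\#\mathcal I$ hold once $m\ge m_0$, for some $m_0\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}(1)]
We may assume that the second alternative of Corollary \ref{degree} holds and that $\cS(C)$ has at least $m_0$ finite elements. List them as $s_1,s_2,\ldots$ in order of non-decreasing height. Choose a tangency $P_i$ of slope $s_i=p_i/q_i$, with parameter $t_i$ as in \eqref{param}.

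We work in the $\Q$-vector space $\Qb^*/\mathrm{torsion}$. Let $U$ be the subspace spanned by $t_1$ and $t_2$, and let $\rho\le2$ be its dimension. Since $s_1\ne s_2$, it is also spanned by the two coordinates of $P_2/P_1$.

The points of $\Gm^2(\Qb)$ whose coordinates have their classes in $U$ form a group of rank at most 4. By R\'emond's quantitative Mordell--Lang theorem for tori \cite{Re}, a curve of degree $\delta$ which is not a coset meets a group of finite rank $k$ in at most $(2\delta)^{c_0(k+1)}$ points, where $c_0$ is an explicit absolute constant. Each point carries at most $\delta$ branches. So $t_i\in U$ for $\ll1$ indices $i$.

Now let $i\ge m_0$ with $t_i\notin U$, and put $\eta=1+h(s_i)$. Write $P_i/P_1=(x',y')$. Consider the $\rho+2$ numbers formed by $x'$, $y'$ and a basis of $U$ taken among the coordinates of $P_2/P_1$. Modulo torsion, they generate a lattice $\Lambda$ of rank $\rho+1$. Their heights are $\ll\eta$, by Proposition \ref{height} applied to $P_1,\ldots,P_i$. By Corollary \ref{degree}, they lie in a field of degree $\ll1$. So, by \eqref{dob}, the non-zero elements of $\Lambda$ have height at least some $\varepsilon$ with $1/\varepsilon\ll1$.

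The height extends to a norm on $\Lambda\otimes\R$. By comparing volumes, we see that the $(N+1)^{\rho+2}$ monomials in our numbers with exponents in $[0,N]$ take $\ll(N\eta)^{\rho+1}$ values in $\Lambda$. For some $N\ll\eta^3$, two of them coincide. This gives a non-trivial relation with exponents $\ll\eta^3$.

The exponents of $x'$ and $y'$ in this relation are not both zero, since the other numbers are independent. Modulo $U$ we have $x'=t_i^{q_i}$ and $y'=t_i^{-p_i}$, so these two exponents form a non-zero integer multiple of $(p_i,q_i)$. Therefore
\[\max(|p_i|,|q_i|)\ll\left(1+\log\max(|p_i|,|q_i|)\right)^3.\]
This forces $\max(|p_i|,|q_i|)\ll1$, which leaves $\ll1$ slopes. Hence $\#\cS(C)\ll1$, and $\#C^{\{1,\mathrm{tor}\}}\le\#\cT(C)\le\delta^2\,\#\cS(C)\ll1$.
\end{proof}

\end{document}
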